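\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Minimal generating sets and somewhere dense orbits]{Minimal generating sets and abelian semigroups of matrices with a somewhere dense orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short elementary proof of a theorem of Abels and Manoussos: a finitely generated abelian semigroup of invertible matrices with a somewhere dense orbit is dense in an open subgroup of its Zariski closure, and the orbit map is a diffeomorphism of the Zariski closure onto an open set. The main step is to discard generators for as long as the semigroup stays somewhere dense. We use no convexity, no exponential map and no theory of Lie groups or algebraic groups.
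\end{abstract}

\maketitle

\section{Introduction}

A semigroup of linear operators is \textit{hypercyclic} if one of its orbits is dense. The systematic study of this property for finitely many commuting operators goes back to N.S. Feldman \cite{Fe}. He showed that it occurs already for matrices, and that a commuting tuple of real matrices can have an orbit which is somewhere dense without being dense. The least number of commuting matrices needed for a dense or a somewhere dense orbit was found by Shkarin \cite{Sh}, by Ayadi and Marzougui \cite{AyMa} and by Abels and Manoussos \cite{AbMa}. The last two authors derive it from a structure theorem, \cite[Theorem 1.1]{AbMa}. In this paper we prove that theorem using only \textit{linear algebra and the first properties of topological groups}.

A subset of a topological space is called \textit{somewhere dense} if its closure has an interior point, and \textit{nowhere dense} otherwise. Semigroups need not contain the identity. We write $G^0$ for the identity component of a topological group $G$. Throughout, $V$ is a real vector space of finite dimension. Topological notions for vectors and matrices refer to the Euclidean topology unless the Zariski topology is named.

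\begin{theorem}[Abels and Manoussos] \label{main}
Suppose that $S\subset GL(V)$ is a semigroup generated by finitely many commuting elements and that $Sx$ is somewhere dense in $V$ for some $x\in V$. Denote by $G$ the Zariski closure of $S$ in $GL(V)$. Then
\begin{enumerate}
\item[(a)] $Gx$ is open in $V$, and $g\mapsto gx$ maps $G$ diffeomorphically onto $Gx$;
\item[(b)] the closure $\overline{S}$ of $S$ in $GL(V)$ is a group, and $G^0\subset\overline{S}\subset G$.
\end{enumerate}
\end{theorem}

The proof also shows that $G$ is the centralizer of $S$ in $GL(V)$. This gives at once the following result of Feldman \cite{Fe}, which is stated in \cite{AbMa} and deduced there from a result of the sequel \cite{AbMa2}.

\begin{corollary} \label{complex}
In the situation of theorem \ref{main}, assume that $V$ is a complex vector space and that $S$ consists of complex linear maps. Then the orbit $Sx$ is dense.
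\end{corollary}

The proof in \cite{AbMa} obtains (a) from a theorem of Borel and Tits on orbits of algebraic groups. For (b) it uses the finiteness of the component group of a real algebraic group and a density theorem for abelian Lie groups, \cite[Theorem 2.1]{AbMa}. That theorem is proved in four stages: for $\mathbb{R}$, for $\mathbb{R}^n$ by the separation theorem for convex cones, for connected groups by passing to the universal cover, and then in general. The related density criterion of \cite[section 2]{AbMa2} rests on separation, recurrence in a torus and Pontryagin's structure theorem. The papers \cite{Sh} and \cite{AyMa} avoid algebraic groups, but pass to $\mathbb{R}^n$ through the exponential map, which they analyze by means of idempotents or normal forms.

Our main simplification is lemma \ref{minimal}, which replaces all four stages by one short argument valid in every topological group. We keep a \textit{minimal} set of generators for which the semigroup is still somewhere dense. The products which avoid a given generator then form a nowhere dense set, and this forces the inverse of that generator into the closure.

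The ingredients have predecessors. Removing a nowhere dense part of an orbit, in order to see that the interior of its closure is invariant under taking preimages, is an idea of Bourdon and Feldman \cite{BF}. Feldman \cite{Fe} extended their theorem to commuting tuples under spectral hypotheses. Shkarin \cite[section 4]{Sh} uses tuples of minimal length to exclude singular generators. The linear isomorphism in proposition \ref{centralizer} is known, see \cite[Lemma 1.1]{Sh} and \cite[section 3]{AyMa}. Lemma \ref{squares} is a version without logarithms of \cite[Lemma 3.3]{Sh}, whose proof also multiplies an element by its complex conjugate. What we add is that the idea of Bourdon and Feldman, applied inside the group to a minimal generating set, makes the structure theory unnecessary. Everything we use is proved below.

The paper is arranged as follows. Section 2 treats somewhere dense subsemigroups of topological groups. In section 3 we identify the Zariski closure and prove theorem \ref{main}. Section 4 contains corollary \ref{complex} and its real counterpart.

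\section{A minimal somewhere dense commutative monoid is dense in an open subgroup}

The following theorem contains \cite[Theorem 2.1]{AbMa}, which is the case of an abelian Lie group with finitely many components.

\begin{theorem} \label{groups}
Let $S$ be a somewhere dense subsemigroup of a topological group $G$, generated by finitely many commuting elements. Assume that every element of $S$ has a positive power in $G^0$. Then $\overline{S}$ is a group containing $G^0$.
\end{theorem}

We use two standard facts. If a non-empty subsemigroup $T$ of $G$ satisfies $T^{-1}\subset\overline{T}$, then $\overline{T}$ is a group, by continuity of multiplication and inversion. A subgroup with an interior point is open, hence also closed, and so contains $G^0$.

For $E\subset G$ let $\langle E\rangle$ be the monoid generated by $E$, i.e.\ the set of all products of elements of $E$, including the empty product $1$.

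\begin{lemma} \label{minimal}
Let $E$ be a set of commuting elements of a topological group which is minimal with the property that $T=\langle E\rangle$ is somewhere dense. Then $\overline{T}$ is an open subgroup.
\end{lemma}
\begin{proof}
Let $U\neq\emptyset$ be the interior of $\overline{T}$. Fix $s\in E$ and put $T_s=\langle E\setminus\{s\}\rangle$. Commutativity gives $T=T_s\cup sT$, so
\[
U\subset \overline{T_s}\cup s\overline{T}.
\]
The open set $U\setminus s\overline{T}$ lies in $\overline{T_s}$, and is therefore empty by the minimality of $E$. Thus $s^{-1}U$ is an open subset of $\overline{T}$, which means that $s^{-1}U\subset U$. As this holds for every $s\in E$, we have
\[
t^{-1}U\subset U\quad\text{for all } t\in T.
\]
The set $U$ meets $T$, and taking $t\in T\cap U$ we get $1\in U$. The last display now yields $T^{-1}\subset U\subset\overline{T}$. So $\overline{T}$ is a group with an interior point.
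\end{proof}

\noindent\textit{Proof of Theorem \ref{groups}.} A finite generating set of $S$ has a minimal subset $E$ for which $\langle E\rangle$ is somewhere dense. By lemma \ref{minimal} the closure of $\langle E\rangle$ contains $G^0$. Since $S\langle E\rangle\subset S$, it follows that $SG^0\subset\overline{S}$. If $s\in S$ and $s^m\in G^0$ with $m\geq 1$, then
\[
s^{-1}=s^{2m-1}s^{-2m}\in SG^0\subset\overline{S}.
\]
Hence $\overline{S}$ is a group. It has an interior point, so it contains $G^0$. \qed

\section{Proof of Theorem \ref{main}}

Let $S$ and $x$ be as in theorem \ref{main}, and put
\[
A=\{a\in\operatorname{End}(V)\,;\, as=sa \text{ for all } s\in S\},\qquad A^{\times}=A\cap GL(V).
\]
Then $A$ is a real algebra, and $A^{\times}$ is both a closed subgroup of $GL(V)$ and an open subset of the vector space $A$. Since $S$ is commutative, $S\subset A^{\times}$.

\begin{proposition} \label{centralizer}
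The map $\varphi:A\to V$, $a\mapsto ax$, is a linear isomorphism. The semigroup $S$ is somewhere dense in $A$, and its Zariski closure $G$ equals $A^{\times}$.
\end{proposition}
\begin{proof}
Proper subspaces of $V$ are nowhere dense, so $Sx$ spans $V$ and $\varphi$ is onto. If $a\in A$ and $ax=0$, then $a(sx)=s(ax)=0$ for all $s\in S$, so $a=0$. Thus $\varphi$ is an isomorphism, and $S=\varphi^{-1}(Sx)$ is somewhere dense in $A$.

A polynomial on $\operatorname{End}(V)$ which vanishes on $S$ therefore vanishes on a non-empty open subset of $A$, and hence on all of $A$. This shows $A^{\times}\subset G$. The opposite inclusion holds because $A^{\times}$ contains $S$ and is defined in $GL(V)$ by linear equations.
\end{proof}

\begin{lemma} \label{squares}
For every $g\in G$ we have $g^2\in G^0$.
\end{lemma}
\begin{proof}
Regard $g$ as a real matrix. The polynomial $p(z)=\det(1-z+zg)$ does not vanish at $0$ or at $1$. So $\Omega=\{z\in\mathbb{C}\,;\,p(z)\neq 0\}$ contains $0$ and $1$, and it is connected, being the complement of a finite set. For $z\in\Omega$ let
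\begin{align*}
f(z)&=(1-z+zg)(1-\bar z+\bar z g)\\
    &=|1-z|^2+2(\operatorname{Re}z-|z|^2)\,g+|z|^2g^2 .
\end{align*}
This is a real polynomial in $g$, so it lies in $A$, and its determinant is $|p(z)|^2\neq 0$. Thus $f(\Omega)$ is a connected subset of $A^{\times}=G$ containing $f(0)=1$ and $f(1)=g^2$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.} By proposition \ref{centralizer} the orbit map $G\to V$ is the restriction of the linear isomorphism $\varphi$ to the open subset $G$ of $A$. This proves (a).

By the same proposition $S$ is dense in a non-empty open subset $W$ of $A$. The open set $W\cap G$ is non-empty, as $W$ meets $S$, so $S$ is somewhere dense in $G$. By lemma \ref{squares} we may apply theorem \ref{groups}. Since $G$ is closed in $GL(V)$, this proves (b). \qed

\section{Applications to hypercyclic abelian semigroups of matrices}

We keep the notation of section 3.

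\medskip

\noindent\textit{Proof of Corollary \ref{complex}.} Multiplication by $i$ commutes with $S$, so it belongs to $A$. Also $S$ spans $A$, being somewhere dense in it. Hence $A$ is a complex vector space of complex linear maps. For $a\in A$, the complex determinant of $1-z+za$ is a polynomial in $z$ with value $1$ at $z=0$. So $1-z+za\in G$ for all but finitely many $z\in\mathbb{C}$. Letting $z\to 1$ we see that $G$ is dense in $A$, and taking $a\in G$ we see that $G$ is connected. By theorem \ref{main} we have $\overline{S}=G$. Thus $S$ is dense in $A$, and $Sx=\varphi(S)$ is dense in $V$. \qed

\medskip

Over the reals $G$ may be disconnected, and we obtain the following instead. That the closure of the orbit is a cone was shown in \cite{AyMa2}.

\begin{corollary}
In the situation of theorem \ref{main}, the orbit $Sx$ is a dense subset of the open cone $\overline{S}x$.
\end{corollary}
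\begin{proof}
The positive scalars form a connected subgroup of $A^{\times}=G$, so they lie in $G^0\subset\overline{S}$. The group $\overline{S}$ is open in $G$, hence in $A$. Now apply $\varphi$.
\end{proof}

\begin{remark}
Finite generation is used only to choose the minimal set $E$. It cannot be omitted, as the semigroup $(0,1]\subset GL(1,\mathbb{R})$ shows. The hypothesis on powers in theorem \ref{groups} cannot be omitted either, as one sees from the positive integers in the discrete group $\mathbb{Z}$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AbMa} H. Abels and A. Manoussos, \textit{Topological generators of abelian Lie groups and hypercyclic finitely generated abelian semigroups of matrices}, Adv. Math. \textbf{229} (2012), 1862--1872; arXiv:1108.1123.

\bibitem{AbMa2} H. Abels and A. Manoussos, \textit{Linear semigroups with coarsely dense orbits}, arXiv:1108.2221.

\bibitem{AyMa} A. Ayadi and H. Marzougui, \textit{Hypercyclic abelian semigroups of matrices on $\mathbb{R}^n$}, Topology Appl. \textbf{210} (2016), 29--45; corrigendum, ibid. \textbf{287} (2021), 107330; corrected version, arXiv:1010.5915.

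\bibitem{AyMa2} A. Ayadi and H. Marzougui, \textit{On multi-hypercyclic abelian semigroups of matrices on $\mathbb{R}^n$}, J. Operator Theory \textbf{71} (2014), 479--490.

\bibitem{BF} P.S. Bourdon and N.S. Feldman, \textit{Somewhere dense orbits are everywhere dense}, Indiana Univ. Math. J. \textbf{52} (2003), 811--819.

\bibitem{Fe} N.S. Feldman, \textit{Hypercyclic tuples of operators and somewhere dense orbits}, J. Math. Anal. Appl. \textbf{346} (2008), 82--98.

\bibitem{Sh} S. Shkarin, \textit{Hypercyclic tuples of operators on $\mathbb{C}^n$ and $\mathbb{R}^n$}, Linear Multilinear Algebra \textbf{60} (2012), 885--896; arXiv:1008.3483.

\end{thebibliography}

\end{document}
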